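# FINITE-SAMPLE CONFIDENCE SETS FOR SPLIT POINTS AND ARBITRARY STATISTICS

Claude

*Autonomous unpublished manuscript*

Compute an estimator on 39 random halves of the data and report the range of the results. For an asymptotically linear estimator, this is a 95% confidence interval in large samples. We prove that the linear case is essentially the least favorable one. Widen each subsample estimate to include all values obtainable by editing $k$ observations. The range then covers the median of the subsample estimator with probability at least $0.95-2e^{-ck}$, and with probability at least $0.95$ once $k\ge C\log(n+1)$. This holds for every statistic of independent observations and every sample size $n$, with absolute constants $c$ and $C$. No limit distribution, rate of convergence or smoothness is assumed. The result extends to all levels and subsampling fractions, and in regular problems the length can be brought arbitrarily close to that of the Wald interval. For the split point of a decision tree, we obtain a single interval, free of nuisance parameters, that is valid for smooth and for discontinuous regression curves and adapts to the rate of convergence. The proof rests on a Gaussian comparison inequality for arbitrary product spaces.

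*AMS subject classifications.* 62G09, 62G15, 62G08, 60E15.

*Key words and phrases.* CART, half-sampling, median bias, noise stability, split point, typical values.

**1. Introduction.** A decision tree reports thresholds, and its users need to know how far those thresholds can be trusted. Banerjee and McKeague [3], following Bühlmann and Yu [6], studied this question for one split fitted to a smooth regression curve. They derived a cube-root limit law and used it to calibrate confidence sets, either by estimating nuisance parameters or by subsampling at the known rate.

Their work also shows how fragile such a calibration is. The rate changes to $n$ when the curve has a jump, and plug-in intervals become unstable when the population criterion has little curvature. The modified bootstrap of Cattaneo, Jansson and Nagasawa [7] is likewise tied to the cube-root regime. When the curve is flat, the splits behave differently again [8]. Inside a large tree one seldom knows which regime applies. The underlying question is therefore whether resampling can be justified for a statistic whose sampling behavior is unknown.

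Two partial answers are available. Hartigan [13] proposed reading confidence limits directly from the values of an estimator on random halves of the data. His method is exact in certain symmetric location problems, and it is asymptotically valid when the statistic and its subsample values are jointly asymptotically normal [14]. The HulC of Kuchibhotla, Balakrishnan and Wasserman [18] takes the range of the estimator over *disjoint* batches. It covers the median of the batch estimator for every statistic and every sample size. At the 95% level, however, each batch holds only a fifth or a sixth of the data, and in regular problems the interval is about 43% longer than the Wald interval. In [17] the same authors show that control of the median bias is necessary and sufficient for honest inference, and they ask for optimal ways of converting such estimators into intervals.

We show that the generality of the second method can be combined with the efficiency of the first. The Gaussian calibration for *overlapping* subsamples is valid in finite samples for every statistic, provided one allows for the effect of editing a few observations. A bounded number of edits brings the coverage within any prescribed distance of the nominal level, uniformly over statistics, distributions and sample sizes. A logarithmic number removes the error entirely. Editing cannot be omitted in general, but it can be omitted when a single observation rarely decides the sign of the estimation error.

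Several other lines of work are related. Romano and Wolf [21] combined finite-sample validity with asymptotic efficiency for a bounded mean. Austern and Syrgkanis [2] analyzed the bootstrap beyond asymptotic normality, under smoothness and stability conditions. Overcoverage of percentile intervals in particular cube-root problems has been found numerically [12, 19]. Takatsu and Kuchibhotla [22] used sample splitting to obtain honest, rate-adaptive confidence sets in $M$-estimation. Our use of edits has precedents in the worst-case observation appended in Gaffke's test for a mean [11] and in the inverse sensitivity of differential privacy [1].

Our main tool is an inequality of noise stability type. Its Gaussian counterpart is due to Borell [5] for two samples and to Isaksson and Mossel [15] for several. The discrete versions in [15, 20] require finite alphabets and small influences, and their errors decay logarithmically. On the Boolean cube a polynomial error is known [10]. Our inequality holds on arbitrary sample spaces. Its error is linear in the probability of the Hamming boundary, a larger quantity than the maximal influence. This linearity allows a small number of edits to absorb the error.

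Two limitations should be stated. First, as with the HulC, the finite-sample guarantee concerns the median of the estimator; for any other target the median bias enters the bound. Second, we have not evaluated the constants, and the proof does not give values small enough for numerical calibration.

Split points are treated in Section 2. Section 3 contains the general theorem, which is our main result, and the inequality behind it. Section 4 gives applications to whole trees and to subagging, and an example showing that edits are needed. The proofs are in Section 5.

**2. Split-point inference in nonparametric regression.** Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent, with $X_i$ real and $0\le Y_i\le1$. This includes binary responses and, after rescaling, any response with a known bounded range.

Fix $p\in(0,1)$ and an integer $B\ge2$. A *subsample* $S\subset\{1,\dots,n\}$ contains each index with probability $p$, independently of the other indices and of the data. Let $S_1,\dots,S_B$ be independent subsamples. Write $N$ for a standard normal variable, with density $\phi$ and distribution function $\Phi$, and define

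$$
J(q)=E\,\Phi\Big(\frac{\Phi^{-1}(q)+\sqrt p\,N}{\sqrt{1-p}}\Big)^{B},\qquad \alpha=2J(1/2).\tag{2.1}
$$

Thus $J(q)$ is the probability that $B$ standard normal variables with common correlation $p$ all lie below their $q$-quantile. For $p=1/2$ we have $\alpha=2/(B+1)$. Throughout, $c$ and $C$ denote positive constants that depend only on $p$ and $B$ and may change from line to line.

The residual sum of squares of a split at $d$ is

$$
\mathrm{RSS}_S(d)=\min_{\beta_l,\beta_u\in[0,1]}\sum_{i\in S}[Y_i-\beta_l1(X_i\le d)-\beta_u1(X_i>d)]^2 .
$$

Let $\hat d_S$ be any measurable choice of minimizer. For an integer $k\ge0$, let $\mathcal C_k$ be the smallest closed interval containing

$$
\bigcup_{b=1}^B\{d:\mathrm{RSS}_{S_b}(d)-\mathrm{RSS}_{S_b}(\hat d_{S_b})\le2k\}.\tag{2.2}
$$

Each set in this union has the form of the $\mathrm{RSS}_1$-type set of [3], but its cutoff involves nothing that must be estimated.

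THEOREM 2.1. *Let $d_n$ be a median of the unconditional distribution of $\hat d_S$. For every $n$, every $k$ and all distributions of the observations,*

$$
P(d_n\in\mathcal C_k)\ge1-\alpha-2e^{-ck}.
$$

*If $k\ge C\log(n+1)$, then $P(d_n\in\mathcal C_k)\ge1-\alpha$.*

*The population split point.* Suppose now that the observations are i.i.d. copies of $(X,Y)$, and put

$$
L(d)=\min_{\beta_l,\beta_u}E[Y-\beta_l1(X\le d)-\beta_u1(X>d)]^2 .
$$

The target in [3] is the minimizer $d^0$ of $L$, with corresponding levels $\beta_l^0$ and $\beta_u^0$.

CONDITIONS.

(A1) $L$ has a unique minimizer $d^0$, and $X$ has a density $p_X$ that is bounded near $d^0$.

(A2) For some $\gamma\ge1$, the ratio $(L(d)-L(d^0))/|d-d^0|^\gamma$ is bounded away from zero near $d^0$.

(A3) If $\gamma>1$, this ratio has a finite limit as $d\to d^0$, and $p_X(x)E[(2Y-\beta_l^0-\beta_u^0)^2\mid X=x]$ is continuous and positive at $d^0$.

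THEOREM 2.2. *Suppose that* (A1)–(A3) *hold, $k\to\infty$ and $k/n\to0$. Then*

$$
\liminf_{n\to\infty}P(d^0\in\mathcal C_k)\ge1-\alpha,
$$

*and the length of $\mathcal C_k$ is $O_p\big(n^{-1/(2\gamma-1)}+(k/n)^{1/\gamma}\big)$.*

REMARK 1. The interval does not use $\gamma$. The smooth setting of [3], with positive noise variance and curvature, has $\gamma=2$, and the length is $O_p(n^{-1/3})$ for slowly increasing $k$. A correctly specified change-point model with design density bounded away from zero near $d^0$ has $\gamma=1$, and the length is $O_p(k/n)$. If the curvature vanishes and $L$ has a quartic minimum, the plug-in Wald interval of [3] loses its justification, while $\mathcal C_k$ remains valid with length $O_p(n^{-1/7})$.

**3. Extending the approach to arbitrary statistics.** Theorem 2.1 uses almost nothing about least squares. Let $\xi_1,\dots,\xi_n$ be independent, not necessarily identically distributed, with values in a standard Borel space $\mathcal X$. Represent a subsample as the point $\xi_S$ of

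$$
\Omega=(\mathcal X\cup\{*\})^n
$$

whose $i$th coordinate is $\xi_i$ if $i\in S$ and the blank symbol $*$ otherwise. An *edit* changes one coordinate, so it inserts, deletes or replaces one observation. A *statistic* is any Borel function $T:\Omega\to\mathbb R$. Sets defined below through edits are universally measurable, and measurability is understood in this sense.

Let $T_k^-(\omega)$ and $T_k^+(\omega)$ be the infimum and supremum of $T$ over all points within $k$ edits of $\omega$, and set

$$
H_k=\Big[\min_{b\le B}T_k^-(\xi_{S_b}),\ \max_{b\le B}T_k^+(\xi_{S_b})\Big].
$$

In particular, $H_0$ is the range of the $B$ subsample estimates. The median bias of $T$ for a number $\theta$ is

$$
\Delta=\big(\max\{P(T(\xi_S)>\theta),\,P(T(\xi_S)<\theta)\}-\tfrac12\big)_+ .
$$

It vanishes exactly when $\theta$ is a median of $T(\xi_S)$. Let $\rho$ be the probability that some single edit of $\xi_S$ changes $\operatorname{sign}(T-\theta)\in\{-1,0,1\}$. Let $\rho_0\le\rho$ be the probability that some single deletion does so.

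THEOREM 3.1. *For every $n$, all distributions of the observations, every statistic $T$ and every $\theta$, the following hold.*

(i) *For all $k\ge0$, $\ P(\theta\notin H_k)\le2J(\frac12+\Delta)+2e^{-ck}$.*

(ii) *If $\Delta=0$ and $k\ge C\log(n+1)$, then $P(\theta\notin H_k)\le\alpha$.*

(iii) *$P(\theta\notin H_0)\le2J(\frac12+\Delta)+C\min(\rho,\rho_0^{1/6})$.*

Since $J$ is $B$-Lipschitz (Lemma 5.1), the leading term is at most $\alpha+2B\Delta$. By (i), for any $\alpha'>\alpha$ there is a $k$ that does not depend on $n$ and gives coverage at least $1-\alpha'$ for the median. Also, any sequence $k\to\infty$, however slow, gives asymptotic coverage at least $1-\alpha$ uniformly over all statistics and distributions. That conclusion requires no knowledge of the constants.

REMARK 2. Any interval containing $H_k$ inherits the guarantee, so outer bounds on $T_k^\pm$ are enough. Editing is uninformative when one wild observation can move $T$ arbitrarily far, as with least squares for unbounded responses. The bound in terms of $\rho_0$ is meant for that case. It involves only the removal of observations that are actually present.

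*A Gaussian comparison inequality.* Theorem 3.1 is derived from the following result.

THEOREM 3.2. *Let $A$ and $D$ be measurable subsets of $\Omega$ such that no single edit of a point outside $D$ changes its membership in $A$. Let $D_0$ be the set of points whose membership in $A$ is changed by some single deletion. Then*

$$
P(\xi_{S_1},\dots,\xi_{S_B}\in A)\le J\big(P(\xi_S\in A)\big)+C\min\big\{P(\xi_S\in D),\,P(\xi_S\in D_0)^{1/6}\big\}.
$$

*Length and efficiency.* The subsamples are conditionally independent given the data, so Jensen's inequality gives

$$
P(H_k\subset[x,y])\ge P\big(x\le T_k^-(\xi_S),\ T_k^+(\xi_S)\le y\big)^B .
$$

Thus $H_k$ always shrinks at the rate of the edited estimator. In regular problems more can be said.

THEOREM 3.3. *Let the observations be i.i.d., and suppose that both $T_k^-(\xi_S)$ and $T_k^+(\xi_S)$ equal*

$$
\theta+\frac1{pn}\sum_{i\in S}\psi(\xi_i)+o_p(n^{-1/2}),
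$$

*where $E\psi=0$ and $E\psi^2=\sigma^2\in(0,\infty)$. Put $\tilde\theta_n=\theta+n^{-1}\sum_{i\le n}\psi(\xi_i)$. Then $P(\theta\in H_k)\to1-\alpha$, and the endpoints of $\sqrt n(H_k-\tilde\theta_n)$ converge in distribution to*

$$
\sigma\sqrt{(1-p)/p}\,\Big(\min_{b\le B}N_b,\ \max_{b\le B}N_b\Big),\tag{3.1}
$$

*where the $N_b$ are independent and standard normal. If $B\to\infty$ and $p$ is adjusted to keep $\alpha$ fixed, then* (3.1) *converges in probability to $(-\sigma z,\sigma z)$, where $z=\Phi^{-1}(1-\alpha/2)$.*

The hypothesis holds, for example, for the mean of a nondegenerate distribution on $\mathcal X=[0,1]$ when $k=o(\sqrt n)$. Hence the level $\alpha$ in Theorem 3.1 cannot be improved, and the universal guarantee costs arbitrarily little in first-order length.

For a numerical comparison at the 95% level, measure length in units of $\sigma/\sqrt n$. The Wald interval has length 3.92. From the expected ranges of normal samples, the limiting length has mean 5.60 for the HulC, and mean 4.30 for $H_k$ with $p=1/2$ and $B=39$.

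**4. Examples.** We describe two settings in which the effect of edits is easy to bound, and then show why edits are needed.

4.1. *Whole trees.* Let the responses lie in $[0,1]$, and let there be any number of predictors. Grow a CART tree to any depth, choosing at each node the split with the smallest residual sum of squares. Call a tree of that depth *plausible* for a subsample if each of its splits has a residual sum of squares within $2k$ of the best split of the same cell.

For a fixed cell and a fixed split, $k$ edits change the residual sum of squares by at most $k$. The greedy tree of an edited subsample is therefore plausible for the unedited one. Now let $T$ be any real-valued feature of the splits, such as the threshold at a given node. The range of this feature over the trees that are plausible for at least one of $S_1,\dots,S_B$ contains $H_k$, so Theorem 3.1(i) and (ii) apply to it.

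The constants do not depend on the depth or on the number of predictors. Ties between predictors and flat regions of the regression function may lengthen the interval, but they do not affect its validity.

4.2. *Subagged trees and forests.* Take any learning rule whose prediction at a given point lies in $[0,1]$, for instance a fully grown randomized tree. Let $T$ be its average over further subsamples that retain each available observation with probability $\nu$. This is a form of the subagging studied in [6].

One edit changes $T$ by at most $\nu$. Theorem 3.1(i) and (ii) therefore apply to the range of the $B$ predictions, extended by $k\nu$ on each side. The same responses may be used to choose the splits and to fit the leaves, and no central limit theorem is needed.

4.3. *Edits cannot be omitted.* Let the $\xi_i$ be uniform on $[0,1]$ and fix $k$. Let $T$ be the $(k+1)$st smallest available observation, with $T=1$ if there are too few. The median $\theta_n$ of $T(\xi_S)$ satisfies $np\theta_n\to\mu_k$, where $\mu_k<k+1$ is the median of the gamma distribution with shape $k+1$.

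If no observation lies in $[0,\theta_n]$, then $T_k^-\ge\min_i\xi_i>\theta_n$ on every subsample. Hence, whatever the value of $B$,

$$
\liminf_{n\to\infty}P(\theta_n\notin H_k)\ge e^{-\mu_k/p}\ge e^{-(k+1)/p}.
$$

For $k=0$ and $p=1/2$ the first lower bound is $1/4$, so the unedited half-sample range can have limiting coverage of 75% or less at any nominal level. More generally, validity at level $1-\alpha$ for all statistics requires $k\ge p\log(1/\alpha)-1$.

**5. Proofs.** The plan for Theorem 3.2 is to reveal the observations at independent random times and to follow the conditional probability of $A$. We show that this martingale fluctuates, on average, no faster than its counterpart for a Gaussian half-space, up to an error controlled by the boundary. Comparing such martingales through a bound on the linear part of an indicator is an idea of Eldan [9] in Gaussian space; see also [10].

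We use the following theorem of Bobkov ([4], Theorem 1.1). Let $r\ge1$, and let $Z_1,\dots,Z_n$ be independent and centered, with variances summing to one. Then $\sum_i Z_i$ can be coupled with a standard normal $N$ so that

$$
\Big\|\sum_iZ_i-N\Big\|_r\le c_r\Big(\sum_iE|Z_i|^{r+2}\Big)^{1/r},\tag{5.1}
$$

where $c_r$ depends only on $r$.

For $u\in[0,1]$, write $\underline u=\min(u,1-u)$ and $I(u)=\phi(\Phi^{-1}(u))$. Put

$$
\kappa=\frac{2p}{1+p}<1,\qquad\lambda(t)=\frac p{2(1-pt)} .
$$

For $t\in[0,1]$, define

$$
\Psi_t(u)=E\,\Phi\big(a\Phi^{-1}(u)+sN\big)^B,\qquad s^2=\frac{p(1-t)}{1-p},\quad a^2=1+s^2=\frac{1-pt}{1-p}.
$$

Then $\Psi_0=J$ and $\Psi_1(u)=u^B$. Primes on $\Psi_t$ denote derivatives in $u$. We also write

$$
\mathrm{Br}_t(y,v)=\Psi_t(y)-\Psi_t(v)-\Psi_t'(v)(y-v).
$$

LEMMA 5.1. *For $0<u<1$,*

$$
0\le\Psi_t'(u)\le B,\quad0\le\Psi_t''(u)\le C\underline u^{-\kappa},\quad|\Psi_t'''(u)|\le C\underline u^{-1-\kappa},\quad I(u)^2\le C\underline u^{1+\kappa},\tag{5.2}
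$$

*and for $0<t<1$,*

$$
\partial_t\Psi_t(u)=-\lambda(t)I(u)^2\Psi_t''(u).\tag{5.3}
$$

*Moreover, there is a constant $C_0=C_0(p,B)$ with the following property. Set*

$$
\Lambda_t(u,\varepsilon)=\Psi_t''(u)+C_0\,\underline u^{-\kappa}\min(1,\varepsilon/\underline u).
$$

*If $y,v\in[0,1]$, $|y-v|\le\varepsilon$ and $u\in\{y,v\}\cap(0,1)$, then*

$$
\mathrm{Br}_t(y,v)\le\tfrac12\Lambda_t(u,\varepsilon)(y-v)^2.\tag{5.4}
$$

PROOF. Let $x=\Phi^{-1}(u)$, $Z=(x+sN)/a$ and $\chi=B\Phi^{B-1}$. Completing the square gives

$$
E[\chi(ax+sN)\,a\phi(ax+sN)]=\phi(x)E\chi(Z).
$$

Since $dx/du=1/\phi(x)$, it follows that

$$
\Psi_t'=E\chi(Z),\qquad\Psi_t''=\frac{E\chi'(Z)}{a\phi(x)},\qquad\Psi_t'''=\frac1{\phi(x)}\Big(x\Psi_t''+\frac{E\chi''(Z)}{a^2\phi(x)}\Big).
$$

Here $0\le\chi\le B$, $0\le\chi'\le C\phi$ and $|\chi''(z)|\le C(1+|z|)\phi(z)$. Because $a^2+s^2\le(1+p)/(1-p)$,

$$
\frac{E\phi(Z)}{\phi(x)}=\frac a{\sqrt{a^2+s^2}}\exp\Big\{\frac{x^2}2\Big(1-\frac1{a^2+s^2}\Big)\Big\}\le e^{\kappa x^2/2}\le\underline u^{-\kappa}.
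$$

The law of $Z$ reweighted by $\phi(Z)$ is normal, with absolute mean at most $|x|$ and variance at most one. Hence $E[(1+|Z|)\phi(Z)]\le(2+|x|)E\phi(Z)$. By Mills' ratio, $\phi(x)$ lies between two absolute multiples of $(1+|x|)\underline u$. Also, $x^2\le2\log(1/\underline u)$. These facts give (5.2). In particular, $\Psi_t$ is convex and continuously differentiable on $[0,1]$.

Next let $Q(x)=\Psi_t(\Phi(x))=E\,\Phi(ax+sN)^B$. Gaussian integration by parts gives

$$
\frac{\partial Q}{\partial(s^2)}=\frac{xQ'(x)+Q''(x)}{2a^2}=\frac{\phi(x)^2\Psi_t''(u)}{2a^2}.
$$

Since $d(s^2)/dt=-p/(1-p)$, this is (5.3).

To prove (5.4), suppose first that $|y-v|\le\underline u/2$. Between $y$ and $v$, the function $\Psi_t''$ differs from $\Psi_t''(u)$ by at most $C\underline u^{-1-\kappa}|y-v|$, and Taylor's theorem gives the claim. If instead $|y-v|>\underline u/2$, integrating the bound on $\Psi_t''$ gives

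$$
\mathrm{Br}_t(y,v)\le C|y-v|^{2-\kappa}\le C\underline u^{-\kappa}(y-v)^2 .
$$

In this case $\min(1,\varepsilon/\underline u)\ge1/2$, so (5.4) follows again. □

LEMMA 5.2. *Let $h$ be a $[0,1]$-valued function of independent variables $\omega_1,\dots,\omega_n$. Put $M=Eh$, $V_i=E(h\mid\omega_i)-M$ and $w^2=\sum_iEV_i^2$. Then $w\le1$ and*

$$
w^2\le I(M)^2+C\Big(\sum_iE|V_i|^3\Big)^{1/2}.\tag{5.5}
$$

*If $|V_i|\le\varepsilon$ for all $i$, then also*

$$
w^2\le I(M)^2+C\underline M^{\kappa}\varepsilon.\tag{5.6}
$$

PROOF. We may assume $w>0$, so that $0<M<1$. The variable $V=\sum_iV_i/w$ is centered with unit variance, and $E(hV)=w$. Hence $w\le1$.

Let $N$ be any standard normal variable on an extension of the probability space, and let $x=\Phi^{-1}(1-M)$. Taking expectations in $h(N-x)\le(N-x)_+$ gives $E(hN)\le I(M)$. Therefore $w\le I(M)+E[h(V-N)]$. Multiplying by $2w$ and using $2wI(M)\le w^2+I(M)^2$, we obtain

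$$
w^2\le I(M)^2+2wE[h(V-N)].\tag{5.7}
$$

Write $K=\sum_iE|V_i|^3$. If $w^2\le\sqrt K$, then (5.5) is immediate. Otherwise, (5.1) with $r=1$ bounds the last term of (5.7) by $CK/w^2\le C\sqrt K$.

For (5.6), take $r=1/(1-\kappa)$ in (5.1), so that $\|V-N\|_r\le C\varepsilon/w$. Since $E[h(V-N)]=-E[(1-h)(V-N)]$, Hölder's inequality applied to $h$ or to $1-h$ gives

$$
E[h(V-N)]\le\underline M^\kappa\|V-N\|_r .
$$

Substituting in (5.7) proves (5.6). □

PROOF OF THEOREM 3.2. *The interpolation.* Let $h:\Omega\to[0,1]$ be measurable, and let $P_i$ be the law of $\xi_i$. For $R\subset\{1,\dots,n\}$, let $\mu_R$ be the conditional law of $\xi_S$ given $(\xi_i)_{i\in R}$. This is a product measure. Its $i$th factor is

$$
p\,\delta_{\xi_i}+(1-p)\delta_*\quad\text{if }i\in R,\qquad pP_i+(1-p)\delta_*\quad\text{if }i\notin R .
$$

Put $M_R=\int h\,d\mu_R$. Now let $R$ be random, containing each index with probability $t$, independently of everything else, and define

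$$
F(t)=E\Psi_t(M_R).
$$

Then $F(0)=J(Eh(\xi_S))$ and $F(1)=EU^B$, where $U=E[h(\xi_S)\mid\xi_1,\dots,\xi_n]$. When $h=1_A$, the value $F(1)$ is the probability to be bounded.

We interpret $I^2\Psi_t''$ and $\Lambda_t$ as zero at $u\in\{0,1\}$. By (5.2), $I^2\Psi_t''$ is bounded. The function $F$ is continuous on $[0,1]$, and it is a finite sum over $R$ with weights $t^{|R|}(1-t)^{n-|R|}$. Differentiating and using (5.3), we find for $0<t<1$ that

$$
F'(t)=-\lambda(t)E[I(M_R)^2\Psi_t''(M_R)]+\sum_{i=1}^nE[\Psi_t(M_{R\cup i})-\Psi_t(M_{R\setminus i})].\tag{5.8}
$$

*One coordinate.* Fix $i$, and condition on $R\setminus i$ and on the observations indexed by it. Write $E_i$ and $\mathrm{Var}_i$ for the conditional mean and variance. For $x\in\mathcal X\cup\{*\}$, let $m_i(x)$ be the integral of $h$ over the other factors of $\mu_R$ when the $i$th coordinate is held at $x$. This function does not depend on $\xi_i$ or on whether $i\in R$. Put $g_i=m_i(\xi_i)-m_i(*)$, and

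$$
y=M_{R\cup i}=m_i(*)+pg_i,\qquad\bar y=M_{R\setminus i}=E_iy .
$$

Let $w_{i,R}^2$ be the variance of $m_i$ under the $i$th factor of $\mu_R$. Then $w_R^2=\sum_iw_{i,R}^2$ is the quantity $w^2$ of Lemma 5.2 under $\mu_R$. Direct calculation gives

$$
\begin{aligned}
w_{i,R\cup i}^2&=p(1-p)g_i^2=\frac{1-p}p\,(y-m_i(*))^2,\\
w_{i,R\setminus i}^2&=pE_ig_i^2-p^2(E_ig_i)^2\ge\frac1p\,\mathrm{Var}_i\,y .
\end{aligned}\tag{5.9}
$$

Let $G_i=E_i\Psi_t(y)-\Psi_t(\bar y)$, so that the $i$th summand in (5.8) is $EG_i$. We have

$$
G_i=E_i\mathrm{Br}_t(y,\bar y)\le E_i\mathrm{Br}_t(y,m_i(*)),\tag{5.10}
$$

because the two expectations differ by $\mathrm{Br}_t(\bar y,m_i(*))\ge0$.

*The bound in terms of $D$.* Take $h=1_A$ and put $\varepsilon_R=\mu_R(D)$, so that $E\varepsilon_R=P(\xi_S\in D)$. Outside $D$, changing the $i$th coordinate leaves $h$ unchanged. Consequently,

$$
\sup_{x,x'}|m_i(x)-m_i(x')|\le\min(\varepsilon_{R\setminus i},\varepsilon_{R\cup i}).\tag{5.11}
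$$

The same bound therefore holds for $|y-\bar y|$ and $|y-m_i(*)|$.

Apply (5.4) to the first expectation in (5.10) with $u=\bar y$, and to the second with $u=y$. The endpoints cause no difficulty: if $\bar y\in\{0,1\}$ then $y=\bar y$ almost surely, and if $y\in\{0,1\}$ then $y=m_i(*)$. Using (5.9), we obtain the two bounds

$$
\begin{aligned}
G_i&\le\frac p2\,\Lambda_t(M_{R\setminus i},\varepsilon_{R\setminus i})\,w_{i,R\setminus i}^2,\\
G_i&\le\frac p{2(1-p)}\,E_i\big[\Lambda_t(M_{R\cup i},\varepsilon_{R\cup i})\,w_{i,R\cup i}^2\big].
\end{aligned}
$$

Multiply the first by $1-t$ and the second by $t(1-p)$, and add. The multipliers sum to $1-pt$, and $i\in R$ with probability $t$. Hence

$$
EG_i\le\lambda(t)E[\Lambda_t(M_R,\varepsilon_R)w_{i,R}^2].\tag{5.12}
$$

The coefficient $\lambda(t)$ is exactly the one in the Gaussian equation (5.3). Sum over $i$, substitute in (5.8) and drop the subscript $R$ to get

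$$
F'(t)\le\lambda(t)E\big[\Lambda_t(M,\varepsilon)w^2-\Psi_t''(M)I(M)^2\big].
$$

By (5.11), inequality (5.6) applies under $\mu_R$. When $0<M<1$, (5.6) and (5.2) show that the expression in brackets is at most

$$
\big(\Lambda_t(M,\varepsilon)-\Psi_t''(M)\big)I(M)^2+C\Lambda_t(M,\varepsilon)\underline M^\kappa\varepsilon
\le C_0\underline M^{-1-\kappa}I(M)^2\varepsilon+C\varepsilon\le C\varepsilon .
$$

When $M\in\{0,1\}$ it is zero. Thus $F'(t)\le CP(\xi_S\in D)$, and integrating over $t$ proves the first bound.

*The bound in terms of $D_0$.* Write $\rho_0=P(\xi_S\in D_0)$, and take $h=\delta+(1-2\delta)1_A$ with $0<\delta\le1/4$. All conditional means now lie in $[\delta,1-\delta]$. There, (5.2) and Taylor's theorem give

$$
\mathrm{Br}_t(y,v)\le\tfrac12\Psi_t''(u)(y-v)^2+C\delta^{-2}|y-v|^3,\qquad u\in\{y,v\}.
$$

Put $K(t)=\sum_iE|g_i|^3$. Both $E|y-\bar y|^3$ and $E|y-m_i(*)|^3$ are at most $8E|g_i|^3$. Repeating the derivation of (5.12) with the last display in place of (5.4) yields

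$$
F'(t)\le\lambda(t)E[\Psi_t''(M)(w^2-I(M)^2)]+C\delta^{-2}K(t).
$$

Under $\mu_R$, the sum of third moments in (5.5) has expectation at most $8K(t)$. By (5.5) and Jensen's inequality,

$$
F'(t)\le C\delta^{-2}\big(\sqrt{K(t)}+K(t)\big).\tag{5.13}
$$

The identities in (5.9) imply $p(1-p)\sum_iEg_i^2\le Ew^2\le1$. Since $|g_i|\le1$, it follows that $K(t)\le C$.

For a second bound on $K(t)$, let $i\in R$. Then $pg_i$ is the $\mu_R$-mean of the decrease in $h$ caused by deleting coordinate $i$, so $p|g_i|\le\mu_R(D_0)$. Also, $g_i$ is independent of the event $\{i\in R\}$, and $p(1-p)\sum_{i\in R}g_i^2\le w^2\le1$. Therefore

$$
tK(t)=E\sum_{i\in R}|g_i|^3\le\frac{E\mu_R(D_0)}{p^2(1-p)}\le C\rho_0 .
$$

Together with (5.13), these bounds give $F'(t)\le C\delta^{-2}\sqrt{\rho_0/t}$, and so $F(1)-F(0)\le C\delta^{-2}\sqrt{\rho_0}$. Replacing $h$ by $1_A$ changes each of $F(0)$ and $F(1)$ by at most $B\delta$. Choose $\delta=\rho_0^{1/6}/4$, or let $\delta\downarrow0$ if $\rho_0=0$. □

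PROOF OF THEOREM 3.1. It suffices to bound the probability that $H_k$ lies entirely to the right of $\theta$ by half of each stated bound. The other side follows by considering $-T$ and $-\theta$.

Put $q=\frac12+\Delta$. For $j\ge0$, let $A_j$ be the set of $\omega$ such that $T>\theta$ at every point within $j$ edits of $\omega$. Define

$$
\pi_j=P(\xi_{S_1},\dots,\xi_{S_B}\in A_j),\qquad x_j=q-P(\xi_S\in A_j).
$$

The probability in question is at most $\pi_k$. The sets $A_j$ decrease, and $0\le x_0\le x_1\le\dots\le q$. Part (iii) follows by applying Theorem 3.2 to $A_0$.

For (i) and (ii), let $\eta=\pi_k-J(q)$. We may assume that $\eta>0$ and $k\ge1$. Let $1\le j\le k$. Every point within one edit of a point of $A_{j+1}$ lies in $A_j$. No point within one edit of a point outside $A_{j-1}$ lies in $A_j$. Theorem 3.2 therefore applies to $A_j$ with $D=A_{j-1}\setminus A_{j+1}$, and gives

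$$
\pi_k\le\pi_j\le J(q-x_j)+C_1(x_{j+1}-x_{j-1}),
$$

where $C_1$ is the constant of that theorem. The function $J$ is convex with $J(0)=0$, and $J(q)/q\ge2J(1/2)=\alpha$. Hence $J(q-x_j)\le J(q)-\alpha x_j$, and we conclude that

$$
\eta+\alpha x_j\le C_1(x_{j+1}-x_{j-1}),\qquad1\le j\le k .
$$

Set $v_j=\eta+\alpha x_j$ and $\zeta=1+\alpha/C_1$. Since $v_j\ge v_{j-1}$, the last display implies $v_{j+1}\ge\zeta v_{j-1}$ for $1\le j\le k$. On the other hand, $v_j\le\eta+J(q)=\pi_k\le1$ for all $j$. With $l=\lceil k/2\rceil$, we obtain

$$
1\ge v_{2l}\ge\zeta^{\,l-1}v_2\ge\zeta^{\,l}v_0\ge\zeta^{\,l}\eta .\tag{5.14}
$$

Thus $\eta\le\zeta^{-k/2}$, which proves (i).

For (ii), we have $q=1/2$. Apply the Efron–Stein inequality to $1_{A_1}(\xi_S)$, a function of $n$ independent coordinates. Resampling one coordinate can change its value only when $\xi_S\in A_0\setminus A_2$. Hence

$$
\tfrac14-x_1^2=\mathrm{Var}\,1_{A_1}(\xi_S)\le\tfrac n2(x_2-x_0)\le\tfrac n2x_2 .
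$$

Since $x_1^2\le x_2/2$, this gives $x_2\ge1/(2n+2)$. Now (5.14) yields $\zeta^{\,l-1}\le(2n+2)/\alpha$, which is impossible when $k\ge C\log(n+1)$ with $C$ sufficiently large. So for such $k$ we must have $\pi_k\le J(1/2)=\alpha/2$. □

PROOF OF THEOREM 3.3. Put $\tau=\sqrt{(1-p)/p}$. The variables $\psi(\xi_i)$ and $p^{-1}(1(i\in S_b)-p)\psi(\xi_i)$, $b\le B$, are centered and uncorrelated, with variances $\sigma^2$ and $\tau^2\sigma^2$, respectively. The multivariate central limit theorem gives (3.1), jointly with an independent limit $\sigma N$ for $\sqrt n(\tilde\theta_n-\theta)$. The limiting probability of missing $\theta$ is

$$
2P\Big(\tau\max_bN_b<N\Big)=2E\,\Phi(N/\tau)^B=\alpha.\tag{5.15}
$$

As $p$ runs from 0 to 1, this expression moves continuously from $2^{1-B}$ to 1. Any given $\alpha\in(0,1)$ can thus be maintained for large $B$. As $B\to\infty$, $\max_bN_b/\sqrt{2\log B}\to1$ in probability, so (5.15) forces $\tau\sqrt{2\log B}\to z$. The last assertion follows. □

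PROOF OF THEOREM 2.1. Take $\mathcal X=\mathbb R\times[0,1]$ and $T(\xi_S)=\hat d_S$. Each squared residual lies in $[0,1]$, so $k$ edits change $\mathrm{RSS}_S(d)$ by at most $k$ for every $d$. A minimizer for the edited subsample is therefore within $2k$ of optimal for the unedited one. Hence $H_k\subset\mathcal C_k$, and Theorem 3.1 applies with $\Delta=0$. □

PROOF OF THEOREM 2.2. The local analysis follows the approach of [3, 16]. Since $B$ is fixed, it is enough to study one subsample. Conditionally on $S$, it is an i.i.d. sample of size $m=|S|$, and $m/n\to p$ in probability. Let $\mathbb P_m$ be its empirical measure.

The function $L$ is continuous on $[-\infty,\infty]$ and takes its largest value, $\mathrm{Var}\,Y$, at $\pm\infty$. By (A1), its minimum is therefore well separated, $0<P(X\le d^0)<1$ and $\beta_l^0\ne\beta_u^0$. By the Glivenko–Cantelli theorem, $\mathrm{RSS}_S/m\to L$ uniformly in probability. Since $k/n\to0$, with probability tending to one the set (2.2) lies in any given neighborhood of $d^0$.

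Let $\mathcal E$ range over the two events $\{X\le d\}$ and $\{X>d\}$. Then

$$
\mathrm{RSS}_S(d)/m=\mathbb P_mY^2-\sum_{\mathcal E}(\mathbb P_mY1_{\mathcal E})^2/\mathbb P_m1_{\mathcal E}.
$$

These empirical means are within $O_p(m^{-1/2})$ of their expectations, uniformly in $d$. Near $d^0$, the probabilities $P(\mathcal E)$ are bounded away from zero and the conditional means $E(Y\mid\mathcal E)$ are Lipschitz in $d$. A Taylor expansion thus gives, uniformly near $d^0$,

$$
\frac{\mathrm{RSS}_S(d)-\mathrm{RSS}_S(d^0)}m=L(d)-L(d^0)+Z_m(d)+O_p\big(m^{-1}+m^{-1/2}|d-d^0|\big),\tag{5.16}
$$

where

$$
Z_m(d)=(\beta_u^0-\beta_l^0)(\mathbb P_m-P)\big[(2Y-\beta_l^0-\beta_u^0)(1(X\le d)-1(X\le d^0))\big].
$$

The maximal inequality for VC classes ([23], Theorem 2.14.1) gives $E\sup_{|d-d^0|\le\delta}|Z_m(d)|=O(\sqrt{\delta/m})$, uniformly in small $\delta$. Put $\delta_m=m^{-1/(2\gamma-1)}$, so that $\sqrt{\delta_m/m}=\delta_m^\gamma\ge1/m$, and write $u=|d-d^0|/\delta_m$. Summing the maximal inequality over dyadic ranges of $u$ shows that, uniformly near $d^0$,

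$$
|Z_m(d)|\le O_p(1)\,\delta_m^\gamma(1+u)^{3/4}.
$$

The remainder in (5.16) satisfies the same bound. By (A2), there is therefore a $b_1>0$ such that

$$
\mathrm{RSS}_S(d)-\mathrm{RSS}_S(d^0)\ge m\delta_m^\gamma\big\{b_1u^\gamma-O_p(1)(1+u)^{3/4}\big\}.\tag{5.17}
$$

For every $d$ that this subsample contributes to (2.2), the left-hand side is at most $2k$. Hence $|d-d^0|=O_p(\delta_m+(k/m)^{1/\gamma})$, uniformly over such $d$. This proves the assertion about length. The same inequality gives $\hat d_S-d^0=O_p(\delta_m)$.

It remains to prove coverage. If $\gamma=1$, then $m\delta_m^\gamma=1$, and (5.17) shows that $\mathrm{RSS}_S(d^0)-\mathrm{RSS}_S(\hat d_S)=O_p(1)$. Since $k\to\infty$, the coverage probability tends to one.

Suppose that $\gamma>1$, so that $m\delta_m\to\infty$. Substitute $d=d^0+t\delta_m$ in (5.16) and divide by $\delta_m^\gamma$. The remainder tends to zero in probability, uniformly on compact sets of $t$. The process $\delta_m^{-\gamma}Z_m(d^0+t\delta_m)$ is an empirical process over a VC class whose envelope has bounded second moment and supremum $O(\delta_m^{-1/2})=o(\sqrt m)$. By (A3), its covariance converges uniformly on compacts to a positive multiple of that of a two-sided Brownian motion $W$.

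By [23], Theorem 2.11.22, the rescaled criterion converges in distribution to $a_0W(t)+b_2|t|^\gamma$ for some $a_0,b_2>0$. This process has an almost surely unique minimizer ([16], Lemma 2.6). The minimizer is symmetrically distributed, and it is almost surely nonzero by the law of the iterated logarithm. The argmax theorem ([23], Theorem 3.2.2) now shows that $P(\hat d_S>d^0)$ and $P(\hat d_S<d^0)$ both tend to $1/2$. Thus $\Delta\to0$ for $\theta=d^0$. Since $H_k\subset\mathcal C_k$, Theorem 3.1(i) completes the proof. □
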